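# Optimal Query Bounds for Uniform Discrete Diffusion Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

A uniform discrete diffusion model writes a sequence of $d$ tokens by repeatedly evaluating a learned score. For general targets, known samplers use about $d$ evaluations, while the known lower bound is $\widetilde\Omega(\sqrt d)$. We close this gap. For every fixed alphabet, we give a sampler that reaches total variation error $\delta$ on **every** distribution with $\sqrt d\,\mathrm{polylog}(d/\delta)$ expected queries to a score with inverse-polynomial error. It needs no assumption on smoothness, score bounds or correlations. The worst-case query complexity of uniform diffusion is therefore $\widetilde\Theta(\sqrt d)$, quadratically below that of masked diffusion.

The sampler does not simulate the reverse process. It reproduces only the net flow of probability, using long moves whose rates are predicted from a hierarchy of noisy copies of the current sequence.

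## 1 Introduction

The appeal of diffusion models for discrete data is that one network evaluation can update many tokens. Recent lower bounds limit how far this can go. With approximate scores, Gaussian diffusion needs $\widetilde\Omega(\sqrt d)$ queries [XP26], and it needs polynomially many rounds even when queries run in parallel [KW26]. On binary sequences, masked diffusion needs $\widetilde\Omega(d)$ queries and uniform diffusion needs $\widetilde\Omega(\sqrt d)$ [CW26].

The last bound was matched in [CW26] for random codes, by an algorithm designed around their single phase transition. For arbitrary targets the upper bound remained $\widetilde O(d)$, no better than writing one token at a time. This leaves a basic question:

> *How many score evaluations does uniform diffusion need when nothing is assumed about the target?*

**Oracle model.** Let $p$ be a distribution on $[q]^d$. In the forward process, each coordinate jumps to each other symbol at rate one. Its transition kernel, marginals and score are

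$$K_t(a,b)=\frac{1-e^{-qt}}q+e^{-qt}\mathbf 1[a=b],\qquad p_t=pK_t^{\otimes d},\qquad s_t(y)[i,a]=\frac{p_t(y^{i\leftarrow a})}{p_t(y)},$$

where $a\ne y_i$. A query $(t,y)$ returns the array $\widehat s_t(y)$. The oracle is a fixed measurable map. It is *legal* if, for every $t>0$,

$$\mathbb E_{y\sim p_t}\sum_{i,a}\psi\big(s_t(y)[i,a],\widehat s_t(y)[i,a]\big)\le\varepsilon_{\rm score}^2,\qquad \psi(s,c)=c-s+s\log\frac sc .$$

This is the score-entropy loss used in training [LME24]. We count queries and do not restrict other computation.

### 1.1 Main results

**Theorem 1.1 (Sampling every distribution).** *For every $q\ge2$ there is a constant $C$ with the following property. For all $d\ge2$ and $\delta\in(0,1/2)$, there is a sampler such that, for every $p$ on $[q]^d$ and every legal oracle with $\varepsilon_{\rm score}\le(\delta/d)^C$:*

1. *its output is within $\delta$ of $p$ in total variation;*
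2. *it makes at most $C\sqrt d\log^C(d/\delta)$ queries in expectation, and at most $C\delta^{-1}\sqrt d\log^C(d/\delta)$ on every run.*

The guarantee is for $p$ itself, not a smoothed version. The following lower bound shows that the exponent is optimal. It is essentially due to [XP26, CW26], and Appendix B gives a short proof in our model.

**Proposition 1.2.** *Fix $q\ge2$ and $a>0$. A sampler that achieves error $1/2$ for every target and every legal oracle with $\varepsilon_{\rm score}=d^{-a}$ makes $\Omega(\sqrt{d/\log d})$ expected queries on some instance.*

Together with the masked lower bound of [CW26], these results extend the quadratic separation between uniform and masked diffusion from one family of targets to the worst case.

**Proof overview.** The rates of the reverse process change slowly on average, which suggests updating $\sqrt d$ tokens per query. However, the rates can spike for a few steps and then return. For a random code, these spikes are where the process commits to a codeword. A sampler that looks once per batch misses them.

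We therefore give up following the process. Any family of moves with the right *net flow* has the right output law. Suppose a Markov process can be simulated without queries. Lemma 2.2 realizes its net flow exactly by occasional long *bursts*. The number of bursts is governed by the imbalance between inflow and outflow at a state. This is a centered sum of order $\sqrt d$, although the total jump rate is of order $d$.

Bursts need rates that stay fixed while the state moves. We read them from *anchors*, which are noisy copies of the state at geometrically decreasing distances. Each anchor corrects the prediction of the previous one. The anchors are kept as part of the state, and explicit refresh moves maintain their joint law. As a result, the cost depends only on average prediction errors, however heavy their tails.

The remaining obstacle is that a correction can be negative. Undoing a token change requires a probability ratio, and at low noise these ratios are polynomially large. We avoid undoing large amounts of flow by attaching real-valued *clocks* to the anchors. Signed corrections then move only the clocks, while the actual token changes have nonnegative rates.

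### 1.2 Related work

**Sequential sampling.** Uniformization simulates the discrete reverse process with $\widetilde O(d)$ queries [CY24]. Bounds in terms of dual total correlation appear in [CW26] and the concurrent works discussed there. They are linear in $d$ in the worst case. For Gaussian diffusion, see [BDDD24, CCDR26].

**Parallel sampling.** For masked and Gaussian oracles, autospeculation achieves $\widetilde O(\sqrt d)$ rounds [ABC+25], improving on [AGR24] in the masked case. It evaluates the oracle along whole proposed paths, so it reduces rounds rather than queries.

**Lower bounds.** The bounds of [XP26, CW26] hide the noise level at which a random code becomes decodable. Kou and Wang [KW26] chain such instances to force adaptive rounds, and ask how query and round complexity are related. Theorem 1.1 shows that for uniform diffusion, no chaining can force more than $\widetilde O(\sqrt d)$ queries or rounds.

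**Techniques.** Lemma 2.2 is a standard resolvent identity. The closest use we know of is the Restore sampler [WPRS21], which also offsets the imbalance of a Markov process by a state-dependent jump rate. Telescoping over anchors follows multilevel Monte Carlo [Gil08]. Lemma A.2 is a version of the information telescoping in [BDDD24, CW26].

**Organization.** Section 2 gives two lemmas on flows. Section 3 defines the sampler and Section 4 analyzes it. Appendix A contains the probabilistic estimates.

## 2 Preliminaries

**Notation.** Constants $C,c$ depend only on $q$. Put $\ell=C_0\log(d/\delta)$ with $C_0$ large. A quantity is *negligible* if it is at most $\mathrm{poly}(d,1/\delta,\ell)\,e^{-c\ell}$. All rates below are polynomially bounded, so events of negligible probability contribute negligibly to their means.

We use two standard bounds for a sum $S$ of independent terms bounded in absolute value by $M$. Each fails with negligible probability.

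- (B1) If the terms are centered, then $|S|\le C(\sqrt{\ell\operatorname{Var}S}+\ell M)$.
- (B2) If the terms are nonnegative, then $\mathbb ES\le C(S+\ell M)$.

### 2.1 Noise windows and score identities

Let $t_0$ be the largest power of two below $\delta/(4qd)$, and let $T=\lceil\log(32d/\delta)\rceil$. Then $p_{t_0}$ is within $\delta/4$ of $p$, and $p_T$ is within $\delta/32$ of uniform.

Divide $(t_0,T]$ into $O(\ell)$ *windows*, dyadic below $1$ and of unit length above $1$. On a window with left endpoint $t_-$, set

$$\gamma=\frac{\min(t_-,1)}{2q},\qquad R=\frac{\sqrt d}\gamma .$$

The window has length $2q\gamma$. At all times $t\ge t_-$, ratios of entries of $K_t$ lie in $[\gamma,1/\gamma]$, and so do scores. We clip oracle answers to this interval. Clipping does not increase $\psi$, and $\psi(s,c)\ge\gamma(s-c)^2/2$ there. Hence

$$\mathbb E_{p_t}\|\widehat s_t-s_t\|_1\le\mathrm{poly}(d/\delta)\,\varepsilon_{\rm score}.\tag{1}$$

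For analysis, $x\sim p$ denotes the clean sequence and $y\sim K_t^{\otimes d}(x,\cdot)$. Then

$$s_t(y)[i,a]=\mathbb E\Big[\frac{K_t(x_i,a)}{K_t(x_i,y_i)}\,\Big|\,y\Big],\qquad \partial_t\log p_t(y)=\sum_{i,a}\big(s_t(y)[i,a]-1\big).\tag{2}$$

### 2.2 Flows and bursts

**Lemma 2.1 (Flows).** *A Markov chain on $\mathcal S\sqcup\mathcal O$ has initial law $\mu_0$ and kernel $P$, and halts on entering $\mathcal O$. Let $\nu$ be a measure on $\mathcal S$ of mass at most $N$, where $N\ge1$. Let $\mu$ be a probability measure on $\mathcal O$, and suppose that*

$$\|\mu_0+\nu P-\nu-\mu\|_1\le\epsilon\le1 .$$

*If the chain is aborted after $\lceil N/\epsilon\rceil$ steps, then its output is within $2\epsilon$ of $\mu$ and its expected length is at most $3N$.*

*Proof.* For analysis, let the chain survive each arrival with probability $\min\{1,d(\nu+\mu)/d(\mu_0+\nu P)\}$, and kill it otherwise. By induction on the number of steps, the cumulative measure of arrivals is at most $\mu_0+\nu P$, and that of surviving arrivals is at most $\nu+\mu$.

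The chain is therefore killed with probability at most $\epsilon$, and makes at most $N$ steps in expectation before that. By Markov's inequality it survives to the cutoff with probability at most $\epsilon$. The remaining outputs form a measure below $\mu$ of mass at least $1-2\epsilon$. The expected length of the actual chain is at most $N+\epsilon\lceil N/\epsilon\rceil$. ∎

**Lemma 2.2 (Bursts).** *Let $\mathcal L$ be a Markov generator and $\pi$ a probability measure with $\mathcal L^*\pi=W\pi$. Let $\lambda$ be a function bounded above and bounded away from zero. Let $Q$ be the kernel that runs $\mathcal L$ and stops with hazard rate $\lambda$. Then $\big((\lambda-W)\pi\big)Q=\lambda\pi$.*

*Proof.* For bounded $F$, the function $G=QF$ solves $(\lambda-\mathcal L)G=\lambda F$. Hence $\int(\lambda-W)G\,d\pi=\int(\lambda-\mathcal L)G\,d\pi=\int\lambda F\,d\pi$. ∎

We apply this to finite jump processes, possibly with real coordinates that increase at unit speed. In those coordinates $\pi$ has a Lipschitz, exponentially decaying density, which justifies the integration by parts.

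## 3 The sampler

The state consists of $t$, a sequence $y$, and auxiliary variables. On each window, put $\bar m_k=2^{-k}\gamma/q$ and define $\eta_k$ by $K_{\eta_k}(a,b)=\bar m_k$ for $a\ne b$.

Call the window *short* if $\bar m_3<d^{-1/2}$. Then $d\le CR$, and there are no auxiliary variables. Otherwise let $J\ge3$ and $L>J$ be the largest indices with $\bar m_J\ge d^{-1/2}$ and $\bar m_L\ge1/d$. In this case

$$\gamma^{-2}\le R,\qquad (\gamma\bar m_k)^{-1}\le R\quad(k\le J).\tag{3}$$

### 3.1 Anchors and clocks

Given $(t,y)$, we draw anchors $z_k\in[q]^d$ and clocks $\tau_k\in\mathbb R$ in the order

$$z_1,\ z_2,\ \tau_1,\ z_3,\ \tau_2,\ \dots,\ \tau_{J-2},\ z_J,\ z_{J+1},\ \dots,\ z_L .$$

Let $\mathcal F_k$ list the auxiliary variables through $z_k$, and let $\mathcal F_k^+$ list those before $z_{k+1}$. Neither list includes $y$.

**Anchors.** Draw $z_1\sim K_{\eta_1}^{\otimes d}(y,\cdot)$. A *slot* is a pair $e=(i,a)$ with $a\ne z_{1,i}$. It is *occupied* if $y_i=a$, and *vacant* if $y_i=z_{1,i}$. Let $M_1$ and $V$ be the sets of occupied and vacant slots.

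For $k\ge2$, form $M_k$ by keeping each $e\in M_{k-1}$ independently with probability $m_k(e)/m_{k-1}(e)$. The intensities $m_k$ are defined below. The anchor $z_k$ agrees with $z_1$ on the coordinates of $M_k$ and with $y$ elsewhere.

Put $D_k=M_k\setminus M_{k+1}$. This set is determined by $z_k$ and $z_{k+1}$. A coordinate $i$ and its slots are *live at level $k$* if $z_{k,i}=z_{1,i}$.

**Predictions.** For $e=(i,a)$, define

$$r_e=\frac{p_t(y^{i\leftarrow a})}{p_t(y^{i\leftarrow z_{1,i}})},\qquad r_e^x=\frac{K_t(x_i,a)}{K_t(x_i,z_{1,i})} .$$

The ratio $r_e$ does not depend on $y_i$, and it can be read from $s_t(y)$. By (2), $r_e=\mathbb E[r_e^x\mid y]$ if $e$ is vacant, and $1/r_e=\mathbb E[1/r_e^x\mid y]$ if $e$ is occupied.

The reverse process vacates an occupied slot at rate $1/r_e$. For slots live at level $k$, we predict this rate by

$$c_k(e)=1/\widehat s_{t+\eta_k}(z_k)[i,a].$$

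As exceptions, set $c_{-1}=c_0=0$ and $c_{J-1}=c_J=c_{J-2}$. Write $\Delta_k=c_k-c_{k-1}$.

**Clocks.** For $k\le J-2$, draw $\tau_k$ with density $\frac12\kappa_ke^{-\kappa_k|\tau|}$, where

$$\lambda_k=R+\frac1{\bar m_k}\Big(\sum_{e\in D_k}\Delta_k(e)^2\Big)^{1/2},\qquad\kappa_k=\ell^5\lambda_k .$$

Let $[\cdot]$ denote clipping to $[-\bar m_J/\ell,\bar m_J/\ell]$. The intensities are

$$m_k(e)=\bar m_k-\Big[\sum_{j\le k-2}\tau_j\Delta_j(e)\Big]\quad(k\le J),\qquad m_k(e)=\bar m_k\quad(k>J).\tag{4}$$

Thus $m_k$ is known before $z_k$ is drawn, and all keeping probabilities lie in $[1/3,2/3]$.

Call the clocks *good* if $|\tau_j|\le\ell/\kappa_j$ for all $j$. This fails with negligible probability. Good clocks cause no clipping, because $J/(\ell^4R\gamma)<\bar m_J/\ell$. With $\partial=\sum_j\partial_{\tau_j}$, we then have

$$-\partial m_k=c_{k-2}\qquad(k\le J).\tag{5}$$

**The joint law.** Put $u=1-(q-1)\bar m_1$ and $n_j=m_j-m_{j+1}$. The keeping probabilities telescope, so $(y,\mathcal F_k)$ has density

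$$\pi_k=p_t(y)\,u^{|\{i:\,y_i=z_{1,i}\}|}\prod_{e\in M_k}m_k(e)\prod_{j<k}\prod_{e\in D_j}n_j(e)\times(\text{clock densities}).\tag{6}$$

This has two consequences.

- **(P) Product structure.** Given $(x,\mathcal F_k)$, the live coordinates are independent. Each is vacant with weight $u$, or has its slot $e$ in $M_k$ with weight $r_e^xm_k(e)$. It is vacant with probability at least $1/2$. Given $(x,\mathcal F_k^+)$, the second weight splits into $r_e^xn_k(e)$ for $D_k$ and $r_e^xm_{k+1}(e)$ for $M_{k+1}$.
- **Change of measure.** Call $f=(f_e)$ a *level-$k$ coefficient* if $f_{(i,a)}$ depends only on $\mathcal F_k$ and $y_{-i}$. For such $f$,

$$\mathbb E\sum_{e\in M_k}f_e=\mathbb E\sum_{e\in V}\frac{f_e\,r_e\,m_k(e)}u .\tag{7}$$

### 3.2 Currents

Moving a live slot between $M_k$ and vacancy changes $y_i$ and leaves $\mathcal F_k$ fixed. A level-$k$ coefficient $f$ defines a current between these two states. It is directed toward the vacant state and has size $f_e\,\pi_k(\text{vacant state})/u$. By (6), its net inflow divided by $\pi_k$ is

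$$W_k[f]=\sum_{e\in V}\frac{f_e}u-\sum_{e\in M_k}\frac{f_e}{r_e\,m_k(e)} .\tag{8}$$

The current is realized by vacating $e\in M_k$ at rate $(f_e)_+/(r_em_k(e))$ and filling $e\in V$ at rate $(f_e)_-/u$.

Suppose $f_e=a_er_e-a'_e$ with $a,a'\ge0$ determined by $\mathcal F_k$. We may then use the rates $a_e/m_k(e)$ and $a_e'/u$ instead. *These rates need no new queries as $y$ changes.*

The definition of the anchors and (2) give

$$\mathbb E\big[W_{k+1}[f]\mid y,\mathcal F_k^+\big]=W_k[f],\qquad\mathbb E\big[W_1[1]\mid y\big]=-\partial_t\log p_t(y).\tag{9}$$

So the current we need has coefficient $1$. We split it into pieces.

The first piece is $c_Jr$, which leaves $\rho_J=1-c_Jr$. For the rest, put $A_J=1$ and $\theta_k=2^{J-k-1}$. For $J<k\le L$, call a live slot *smooth* if $|c_k/c_{k-1}-1|\le\theta_k$, and *rough* otherwise. Define, slot by slot:

| Slot | $A_k$ | Piece $f^{(k)}$ |
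|---|---|---|
| smooth, $c_k\ge c_{k-1}$ | $A_{k-1}$ | $a r$, with $a=A_{k-1}\Delta_k$ |
| smooth, $c_k<c_{k-1}$ | $A_{k-1}c_{k-1}/c_k$ | $-a'$, with $a'=A_k-A_{k-1}$ |
| rough | $A_{k-1}$ | $A_{k-1}\Delta_kr$ |

Set $a$ and $a'$ to zero where they are not defined. With $\rho_k=A_k(1-c_kr)$, each row gives

$$\rho_{k-1}=f^{(k)}+\rho_k .\tag{10}$$

Also $1\le A_k\le\prod_{j>J}(1-\theta_j)^{-1}\le2$.

### 3.3 Moves

Let $\Pi$ be the measure $dt\times p_t(y)\times(\text{law of the auxiliary variables})$. A *move* consists of a rate and a Markov kernel. It removes the measure $\text{rate}\cdot\Pi$ and redistributes it by the kernel. Its *net* is the density of what arrives, relative to $\Pi$, minus the rate.

For now, rates use the exact value of $s_t(y)$ and may be negative. The predictions $c_k$ always use the oracle.

A level-$k$ move looks only at $(t,y,\mathcal F_k)$ and ends by redrawing all later auxiliary variables. Its net can therefore be computed with $\pi_k$. A *burst* with generator $\mathcal L$ and hazard $\lambda$ has rate $\lambda-W$ and the kernel of Lemma 2.2, so its net is $W$.

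**(a) Time move.** The rate is $\ell^2R-\partial_t\log p_t(y)$. Keep $y$ and decrease $t$ at unit speed, stopping with hazard $\ell^2R$, where $R$ belongs to the current window. If $t_0$ is reached, output $y$. Otherwise redraw all auxiliary variables.

The sampler begins with one such move from $t=T$. If it begins with $y\sim p_T$, the mass $F(t,y)$ passing through time $t$ satisfies

$$-\partial_tF=(\ell^2R-\partial_t\log p_t)\,p_t-\ell^2RF,\qquad F(T,\cdot)=p_T .$$

Thus $F=p_t$. Counting the initial move, the net is $\partial_t\log p_t$ and the output measure is $p_{t_0}$.

On a short window, the only other moves change $y_i$ to $a$ at rate $s_t(y)[i,a]$. Their total net is $-\partial_t\log p_t$. On the remaining windows we use (b)–(e).

**(b) Coarse burst, at level $J$.** All clocks increase at unit speed, and each $e\in M_J$ is vacated at rate $c_J(e)/m_J(e)$. The hazard is $2\sum_k\kappa_k$. The net is

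$$W^{\rm c}=W_J[c_Jr]-\partial\log\pi_J .$$

**(c) Fine bursts, at levels $J<k\le L$.** Run the query-free rates for the coefficient $ar-a'$. The net is $W_k[ar-a']$. The hazard, a function of the current state, is

$$\lambda^{\rm f}_k=\ell^2\bigg(R+\frac1{\bar m_k}\Big(\sum_{e\in M_k}a_e^2\Big)^{1/2}+\Big(\frac1{\gamma\bar m_k}\sum_{e\text{ live}}a_e'^2\Big)^{1/2}\bigg).$$

**(d) Single changes.** Realize the rough part of each $f^{(k)}$ at level $k$, and $\rho_L$ at level $L$. Each move vacates or fills one slot, at the rates stated after (8).

**(e) Refreshes.** Let $\mathcal N$ be the sum of the nets of (a)–(d). For each auxiliary variable $v$, let

$$w_v=\mathbb E[\mathcal N\mid y,\text{ variables through }v]-\mathbb E[\mathcal N\mid y,\text{ variables before }v].$$

Let $\mathrm{sd}_v$ be the standard deviation of $w_v$ given $y$ and the variables before $v$. At rate $\ell^2(R+\mathrm{sd}_v)+w_v$, redraw $v$ and all later variables. Since $w_v$ is conditionally centered, the net of this move is $-w_v$.

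**Lemma 3.1 (Balance).** *The nets of all moves sum to zero. Moreover, write $I_e=\mathbf 1[e\in M_k]$, $\alpha_e=m_k/m_{k-1}$ and $b_k=-\partial m_k$. Then*

$$w_{z_1}=W_1[1]+\partial_t\log p_t,\qquad w_{\tau_k}=\kappa_k\operatorname{sign}\tau_k,$$

$$w_{z_k}=\sum_{e\in M_{k-1}}\frac{I_e-\alpha_e}{1-\alpha_e}\Big(\frac{b_k-1/r_e}{m_k}-\frac{b_{k-1}-1/r_e}{m_{k-1}}\Big)\qquad(2\le k\le J),\tag{11}$$

$$w_{z_k}=-\sum_{e\in M_{k-1}}(I_e-\alpha_e)\frac{\rho_{k-1}(e)}{r_e\,m_k}\qquad(k>J).\tag{12}$$

*Proof.* We have

$$\mathcal N=\partial_t\log p_t+W^{\rm c}+\sum_{k>J}W_k[f^{(k)}]+W_L[\rho_L].$$

Average out $z_L,\dots,z_{J+1}$ in turn, using (9) and (10). The difference at $z_k$ is $W_k[\rho_{k-1}]-W_{k-1}[\rho_{k-1}]$, which is (12). Since $c_Jr+\rho_J=1$, we obtain, for $k=J$,

$$\mathbb E[\mathcal N\mid y,\mathcal F_k]=\partial_t\log p_t+W_k[1]-\partial\log\pi_k .$$

The conditional law of each auxiliary variable is normalized, so $\partial$ of its log-density has conditional mean zero. With (9), this extends the display to every $k\le J$ and gives $\mathbb E[\mathcal N\mid y]=0$. Hence $\mathcal N-\sum_vw_v=0$.

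The formulas for $z_1$ and $\tau_k$ follow directly. For (11), slot $e$ contributes

$$-\frac{I_e-\alpha_e}{r_em_k}-\frac{I_e-\alpha_e}{1-\alpha_e}\,\partial\log\alpha_e .$$

Now substitute $\partial\log\alpha_e=b_{k-1}/m_{k-1}-b_k/m_k$ and $(1-\alpha_e)/m_k=1/m_k-1/m_{k-1}$. ∎

These formulas show that all rates can be computed from $s_t(y)$ and the answers at the anchors.

**The algorithm.** Draw $y$ uniformly and make the initial time move. Then repeat the following until a sequence is output:

1. Query $\widehat s_t(y)$ and evaluate all rates with it in place of $s_t(y)$.
2. Replace negative rates by zero.
3. Perform one move, chosen with probability proportional to its rate. If all rates vanish, stay in place.

Each step uses at most $L+1$ queries, including those at redrawn anchors. We abort at the cutoff of Lemma 2.1 and output an arbitrary sequence.

## 4 Correctness and query complexity

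We need two estimates, both proved in Appendix A.

**Lemma 4.1 (Rates are almost nonnegative).** *The integral against $\Pi$ of the negative part of each rate is negligible.*

To measure prediction error, put $h(v)=\min(v^2,|v|)$ and

$$\mathcal E_k(t)=\mathbb E\sum_{e\in V}h\big(1-r_ec_k(e)\big).$$

**Lemma 4.2 (Prediction error).** *On every window that is not short, $\int\mathcal E_k(t)\,dt\le C\ell^2\bar m_kd$ for $-1\le k\le L$.*

### 4.1 Why the exponent is $1/2$

Take $\gamma$ constant. By Lemma 4.2, an anchor of intensity $m$ has squared prediction error about $md$. Dividing by $m$ gives the variance of the imbalance that its correction creates. Every level therefore contributes a rate of about $\sqrt d$. The next lemma carries out this calculation at all noise levels.

**Lemma 4.3 (Total flow).** *The integral against $\Pi$ of the sum of all rates is at most $C\ell^C\sqrt d$.*

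*Proof.* On a short window the mean total rate is at most $\ell^2R+qd\le C\ell^2R$. Consider any other window. The terms $W$, $w_v$ and $\partial_t\log p_t$ have mean zero, so it suffices to bound the hazards, the quantities $\mathrm{sd}_v$, and the single changes.

For $r\ge\gamma$ and $0\le c\le1/\gamma$, we have $r(c-1/r)^2\le h(1-rc)/\gamma$. Indeed, this is immediate if $rc\le2$, and otherwise $(rc-1)/r\le c$. By (7), for $j\le k$,

$$\frac1{\bar m_k^2}\,\mathbb E\sum_{e\in M_k}\big(c_j(e)-1/r_e\big)^2\le\frac{C\mathcal E_j}{\gamma\bar m_k}.\tag{13}$$

This bounds the sums in $\lambda_k$ and the terms $a_e$ in $\lambda_k^{\rm f}$, by the triangle inequality. It bounds the conditional variance of (11) by (5), up to a negligible error. It also bounds that of (12), since $\rho_j/r=A_j(1/r-c_j)$.

For the first anchor, $\mathbb E\sum s_t(y)[i,a]^2\le qd/\gamma$ gives $\mathbb E\,\mathrm{sd}_{z_1}\le CR$. For the clocks, $\mathrm{sd}_{\tau_k}=\kappa_k$.

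At a fine level, put $v_e=\max(|1-r_ec_k|,|1-r_ec_{k-1}|)$. If $v_e\le1/2$, then the two ratios of $c_k$ and $c_{k-1}$ are within $4v_e$ of one. Since $a'_e\le1$, it follows that $a_e'^2\le Ch(v_e)$. A live slot is vacant with conditional probability at least $1/2$, so

$$\mathbb E\sum_{\rm live}a_e'^2\le C(\mathcal E_k+\mathcal E_{k-1}).$$

A rough slot has $v_e\ge\theta_k/4$ and $|f_e^{(k)}|\le4v_e\le Ch(v_e)/\theta_k$. By (7), single changes with coefficient $f$ have mean total rate $\mathbb E\sum_V|f_e|/u$. For $\rho_L$, this is at most $C(\sqrt{d\mathcal E_L}+\mathcal E_L)$.

Altogether, the mean total rate at time $t$ is at most

$$C\ell^C\bigg(R+\sum_{k=-1}^L\sqrt{\frac{\mathcal E_k}{\gamma\bar m_k}}+\sum_{k=J}^L\frac{\mathcal E_k}{\theta_k}+\sqrt{d\,\mathcal E_L}\bigg).$$

Integrate over the window, whose length is $2q\gamma$. Apply Cauchy–Schwarz and Lemma 4.2, using $\bar m_k/\theta_k\le4/\sqrt d$ and $\bar m_L\le2/d$. Each term contributes at most $C\ell^C\sqrt d$. There are $O(\ell)$ levels and $O(\ell)$ windows. ∎

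### 4.2 Proof of Theorem 1.1

Each rate is a Lipschitz function of the clipped array $s_t(y)$, with a polynomial Lipschitz constant. No kernel depends on that array. By (1) and Lemma 4.1, the rates used by the algorithm differ from the ideal rates, in total $L^1(\Pi)$ norm, by

$$\mathrm{poly}(d/\delta)\,\varepsilon_{\rm score}+\text{a negligible amount}.$$

Choose $C_0$, and then the exponent $C$ of the theorem, to make this at most $\delta/16$.

Let $\nu$ be $\Pi$ times the algorithm's total rate. Let $P$ be its step kernel and $\mu_0$ its law after the initial move. By Lemma 3.1, the ideal rates balance exactly when the start is $p_T$, with output measure $p_{t_0}$. Therefore

$$\|\mu_0+\nu P-\nu-p_{t_0}\|_1\le2\cdot\frac\delta{16}+\frac\delta{16}\le\frac\delta4 .$$

By Lemma 4.3, $\nu$ has mass at most $N=C\ell^C\sqrt d$, a bound independent of $p$. Lemma 2.1 gives output error at most $\delta/2$ from $p_{t_0}$, hence at most $\delta$ from $p$. The chain makes at most $3N$ steps in expectation and at most $\lceil4N/\delta\rceil$ on every run. Each step costs $O(\ell)$ queries. ∎

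## 5 Conclusion and future directions

For a fixed alphabet, uniform diffusion has worst-case query complexity $\widetilde\Theta(\sqrt d)$. The hidden phase transition of a random code is, up to logarithmic factors, already the hardest obstruction. Three questions remain.

1. **Alphabet size.** We treat $q$ as fixed. What is the complexity when $q$ grows with $d$?
2. **Score accuracy.** We require a sufficiently small inverse polynomial. How many queries are needed at constant score error?
3. **Simpler samplers.** Can a method that makes every token change along one approximate reverse trajectory attain the same bound?

## Appendix A. Deferred proofs from Section 4

For $\sigma\in[0,1]$, let $\mathbb E_\sigma$ refer to the law obtained by multiplying the clipped term in (4) by $\sigma$. Thus $\mathbb E_1=\mathbb E$, and under $\mathbb E_0$ the clocks have no effect. Property (P) holds for every $\sigma$. Below we often use $r_e^x\le1/\gamma\le1/\bar m_k$.

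### A.1 Proof of Lemma 4.1

For $k\le J-2$, define

$$X_k=\sum_{e\in V}\frac{r_e^x\Delta_k(e)}u-\sum_{e\in D_{k+1}}\frac{\Delta_k(e)}{n_{k+1}(e)} .$$

**Lemma A.1.** *For every $\sigma$, we have $|X_k|\le\ell^2\lambda_k$ except with negligible probability.*

*Proof.* Let $v=\bar m_k^{-1}\sum r_e^x\Delta_k(e)^2$, summed over the slots live at level $k$.

Given $(x,\mathcal F_k^+)$, the quantity $\bar m_k^{-2}\sum_{D_k}\Delta_k^2$ is a sum of independent terms bounded by $R^2$. Its mean is at least $cv$, by (P). So (B2) gives $v\le C\ell\lambda_k^2$.

Given $(x,\mathcal F_{k+1}^+)$, property (P) shows that $X_k$ is a sum of independent centered terms, one for each live coordinate. They are bounded by $CR$ by (3), and their total variance is at most $Cv$. Apply (B1). ∎

**Coarse burst.** Suppose the clocks are good. By (5), $-\partial m_J=c_J$ and $\partial n_{k+1}=\Delta_k$, while $\partial n_1=0$. Differentiate (6) and add (8). The two sums over $M_J$ cancel, leaving

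$$W^{\rm c}=\sum_{k\le J-2}\big(\mathbb E[X_k\mid y,\mathcal F_J]+\kappa_k\operatorname{sign}\tau_k\big).$$

This cancellation is the purpose of the clocks. By Lemma A.1 and Jensen's inequality, $\mathbb E(W^{\rm c}-2\sum\kappa_k)_+$ is negligible.

**Fine bursts.** The net $W_k[ar-a']$ is the conditional mean, given $(y,\mathcal F_k)$, of

$$X=\sum_{e\in V}\frac{a_er_e^x-a_e'}u-\sum_{e\in M_k}\frac{a_e-a_e'/r_e^x}{\bar m_k}.$$

Given $(x,\mathcal F_k)$, this is a sum of independent centered terms. We have $a_e\le C\theta_k/\gamma$, $a_e'\le C\theta_k$ and $\theta_k/\bar m_k\le\sqrt d$. So the terms are bounded by $CR$. Their total variance is at most

$$\frac C{\bar m_k}\sum_{\rm live}\Big(r_e^xa_e^2+\frac{a_e'^2}\gamma\Big).$$

By (B2), the part involving $a$ is at most $C(\bar m_k^{-2}\sum_{M_k}a_e^2+\ell R^2)$, except with negligible probability. Now (B1) gives $X\le\lambda_k^{\rm f}$ with the same kind of exception. Apply Jensen's inequality.

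**Time move.** By (2), $\partial_t\log p_t(y)$ is the conditional mean of

$$\sum_{i,a}\Big(\frac{K_t(x_i,a)}{K_t(x_i,y_i)}-1\Big).$$

Given $x$, this is a sum of $d$ independent centered terms bounded by $q/\gamma$. Apply Hoeffding's and Jensen's inequalities.

**Refreshes.** For $z_1$, use (B1), since the summands are bounded by $CR$. For a clock, $|w_v|=\mathrm{sd}_v$. The sums (11) and (12) are weighted sums of independent centered Bernoulli variables with parameters in $[1/3,2/3]$. Hoeffding's inequality bounds them by $C\sqrt\ell\,\mathrm{sd}_v$, except with negligible probability. ∎

### A.2 Anchors with uniform noise

Put $\phi(v)=v-1-\log v$. On $[\gamma^2,\gamma^{-2}]$,

$$\tfrac14h(v-1)\le\phi(v)\le C\ell\,h(v-1).\tag{14}$$

For a positive probability vector $g$, let $\Phi(g)=\sum_{a\ne b}g(b)\log(g(b)/g(a))$. This function is convex and nonnegative, and it vanishes at the uniform vector.

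Let $g_i$ be the conditional law of $y_i$ given $y_{-i}$ under $p_t$, and set $I(t)=\sum_i\mathbb E\,\Phi(g_i)$. Then $0\le I(t)\le qd\log(1/\gamma)$.

**Lemma A.2.** *The function $I$ is nonincreasing. Let $z\sim K_\eta^{\otimes d}(y,\cdot)$, where the off-diagonal entry $m$ of $K_\eta$ lies in $[1/d,\bar m_1]$. Then*

$$\mathbb E\sum_{i:\,y_i=z_i}\ \sum_{a\ne z_i}\phi\Big(\frac{s_t(y)[i,a]}{s_{t+\eta}(z)[i,a]}\Big)\le C\,\Gamma(m),\qquad\Gamma(m):=I(t)-I(t+\eta)+\frac{md}\gamma .$$

*The same holds with $\widehat s_{t+\eta}$ in the denominator. On each window, $\int\Gamma(m)\,dt\le C\ell\,md$.*

*Proof.* Fix $i$. Put $g=g_i$, $\bar g=\mathbb E[g\mid z_{-i}]$ and $\hat g=\bar gK_\eta$. The last vector is the law of $z_i$ given $z_{-i}$. It is a mixture of $\bar g$ and the uniform vector, so convexity gives

$$\mathbb E\Phi(g)\ge\mathbb E\Phi(\bar g)\ge\mathbb E\Phi(\hat g).$$

This holds for every $\eta$ and proves monotonicity.

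Write $c_{ab}=\hat g(b)/\hat g(a)$. The contribution of coordinate $i$ is at most

$$\mathbb E\sum_{a\ne b}g(b)\,\phi\Big(\frac{g(a)}{g(b)}c_{ab}\Big)=\mathbb E\Phi(g)-\mathbb E\Phi(\bar g)+\mathbb E\sum_{a\ne b}\bar g(b)\,\phi\Big(\frac{\bar g(a)}{\bar g(b)}c_{ab}\Big).$$

The equality holds because the first sum is $\Phi(g)$ plus a function linear in $g$. Since $\bar g\ge\gamma/q$, we have $\hat g/\bar g=1+O(m/\gamma)$, with this ratio in $[1/2,2]$. The last term is therefore $O(m/\gamma)$. Sum over $i$.

By (1), using the oracle changes the result by at most $1\le md/\gamma$. Finally, the integral of $I(t)-I(t+\eta)$ over a window telescopes to at most $\eta\sup I$, and $\eta\le2m$. ∎

**Uniformity of anchors.** Fix $y$, a set $S$ of coordinates, and symbols $b_i\ne y_i$ for $i\in S$. As $k$ increases, the quantity

$$\mathbf 1[z_{k,i}=b_i\text{ for all }i\in S]\Big/\prod_{i\in S}m_k(i,y_i)$$

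is a martingale of mean one. If $m_k$ is a constant $m$, the event has probability $m^{|S|}$. These probabilities determine the law of $z_k$ given $y$, so $z_k$ is exactly a uniformly noised copy of $y$.

This applies when $k\le2$, when $k>J$, and to every $k$ under $\mathbb E_0$.

### A.3 The clocks barely change the law of the anchors

**Lemma A.3.** *Let $k\le J$, and let $F$ be a function of $(x,\mathcal F_k)$ with values in $[0,1]$. Up to negligible additive errors, $\mathbb EF\le3\,\mathbb E_0F$ and $\mathbb E_0F\le3\,\mathbb EF$.*

*Proof.* Let $S_\sigma$ be the derivative in $\sigma$ of the log-density of $(x,\mathcal F_k)$. It is the conditional mean, given $(x,\mathcal F_k)$, of $\partial_\sigma\log\pi_k$. In particular $|S_\sigma|\le Cd$. When the clocks in $\mathcal F_k$ are good,

$$\partial_\sigma\log\pi_k=\sum_{j\le k-2}\tau_j\bigg(\sum_{e\in D_{j+1}}\frac{\Delta_j}{n_{j+1}}-\sum_{e\in M_k}\frac{\Delta_j}{m_k}\bigg).$$

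By (P), the last inner sum has the same conditional mean as $\sum_Vr_e^x\Delta_j/u$. Hence

$$S_\sigma=-\mathbb E_\sigma\Big[\sum_{j\le k-2}\tau_jX_j\,\Big|\,x,\mathcal F_k\Big].$$

By Lemma A.1, $|\tau_jX_j|\le\ell^{-2}$ except with negligible probability. So $\mathbb E_\sigma(|S_\sigma|-1)_+$ is negligible. This gives $|\frac d{d\sigma}\mathbb E_\sigma F|\le\mathbb E_\sigma F$ up to a negligible error. Integrate over $\sigma$. ∎

### A.4 Proof of Lemma 4.2

For $k\le0$, use $\mathcal E_k\le qd$. For $k\in\{J-1,J\}$, we have $\mathcal E_k=\mathcal E_{J-2}$. For the other $k$ with $k\le2$ or $k>J$, the anchor is uniform, so (14) and Lemma A.2 apply.

It remains to treat $3\le k\le J-2$. Lemma A.3 does not suffice here, since it says nothing about the joint law of $y$ and $z_k$. We separate the fluctuation of $r_e$ from the bias of the prediction.

Write $c=c_k$, $m=\bar m_k$ and $\mathcal F=\mathcal F_k$. Let $V_e=\mathbf 1[e\in V]$. Sums run over the slots live at level $k$. Define

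$$\tilde r_e=\frac{\mathbb E[V_er_e\mid\mathcal F]}{\mathbb E[V_e\mid\mathcal F]} .$$

Expanding $\phi$ gives

$$\mathbb E\sum V_e\,\phi(r_ec_e)=\mathbb E\sum V_e\,\phi(r_e/\tilde r_e)+\mathbb E\sum V_e\,\phi(\tilde r_ec_e).\tag{15}$$

This identity holds for any positive prediction computed from $\mathcal F$ and independent coins.

**Step 1: fluctuation.** Put $m^*=\frac32m$, so that $m_k<m^*<m_{k-1}$. Add each $e\in D_{k-1}$ back to $M_k$ independently with probability $(m^*-m_k)/(m_{k-1}-m_k)$. Let $z^*$ be the resulting anchor. It is computed from $\mathcal F$ and independent coins.

The resulting set keeps each slot of $M_{k-1}$ independently with probability $m^*/m_{k-1}$. By the martingale argument above, $z^*$ is a uniformly noised copy of $y$.

Apply (15) to the prediction $1/s_{t+\eta^*}(z^*)$, where $\eta^*$ corresponds to $m^*$. By Lemma A.2, the first term on the right of (15) is at most $C\Gamma(m^*)$.

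**Step 2: bias.** Put $B_e=\tilde r_ec_e-1$, and let $\xi_e$ be $B_e$ clipped to $[-1,1]$. These are functions of $\mathcal F$, and $h(B_e)=\xi_eB_e$. We will show that

$$H:=\mathbb E\sum V_e\,h(B_e)\le C\,\Gamma(m).\tag{16}$$

Define

$$Y_1=\sum V_e\xi_e(r_e^xc_e-1),\qquad Y_2=\sum V_e\xi_e(r_ec_e-1),\qquad Y_3=\frac um\sum_{e\in M_k}\xi_ec_e-\sum V_e\xi_e,$$

and let $Y=\mathbb E_0[Y_1\mid x,\mathcal F]$. Note that $H=\mathbb EY_1$.

By (P) and (4), the conditional probabilities of vacancy given $(x,\mathcal F)$ under $\mathbb E$ and $\mathbb E_0$ differ by at most $Cm/(\gamma\ell)$. Also

$$\mathbb E\sum|\xi_e|(r_e^xc_e+1)\le2\,\mathbb E\sum V_e|\xi_e|(B_e+2)\le2H+Cd .$$

Since $m\le\gamma$ and $\ell$ is large, it follows that $|H-\mathbb EY|\le H/4+Cmd/\gamma$. The variable $Y$ is a polynomially bounded function of $(x,\mathcal F)$, so Lemma A.3 gives

$$H\le H/4+Cmd/\gamma+3\,\mathbb E_0|Y|+1 .\tag{17}$$

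We now work under $\mathbb E_0$. By (P) and (2),

$$\mathbb E_0[Y_3\mid x,\mathcal F]=Y,\qquad\mathbb E_0[Y_1\mid y,\mathcal F]=Y_2 .$$

The variable $Y_3$ is a function of $(y,\mathcal F)$, so $\mathbb E_0|Y_3-Y_2|\le\mathbb E_0|Y_3-Y_1|$. Therefore

$$\mathbb E_0|Y|\le\mathbb E_0|Y_2|+2\,\mathbb E_0|Y_3-Y|+\mathbb E_0|Y_1-Y| .$$

Put $S=\mathbb E_0\sum\xi_e^2$ and $E=\mathbb E_0\sum V_eh(1-r_ec_e)$. Lemma A.2 gives $E\le C\Gamma(m)$, and Lemma A.3 gives $S\le6H+1$.

Given $(x,\mathcal F)$, both $Y_1$ and $Y_3$ are sums of independent terms, with variance at most $C\sum\xi_e^2(1+r_e^xc_e^2/m)$. Vacancy has probability at least $1/2$, $c_e\le1/\gamma$, and $r_ec_e\le2+h(1-r_ec_e)$. So the mean of this variance bound is at most $C(S+E)/(\gamma m)$.

For $\beta\in(0,1)$ and $|\xi|\le1$, we have $|\xi v|\le\beta\xi^2+h(v)/\beta$. Thus

$$\mathbb E_0|Y|\le\beta S+\frac E\beta+C\sqrt{\frac{S+E}{\gamma m}}\le C\beta S+\frac C\beta\Big(E+\frac1{\gamma m}\Big).$$

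Substitute this into (17) with $\beta$ a small constant, and absorb the multiples of $H$. Since $m\ge d^{-1/2}$, we have $1/(\gamma m)\le md/\gamma$. This proves (16).

By (14), (15) and (16), $\mathcal E_k\le C\Gamma(m^*)+C\ell\,\Gamma(m)$. Integrating with Lemma A.2 completes the proof. ∎

## Appendix B. Proof of Proposition 1.2

We follow the random-code argument of [XP26, CW26]. Constants may now depend on $a$.

Let $\iota_t(x,y)=\log(q^dK_t^{\otimes d}(x,y))$. When $y\sim K_t^{\otimes d}(x,\cdot)$, write its mean as $d\,\bar\iota(t)$. For $t\in[1,2]$, it is within $w=C\sqrt{d\log d}$ of its mean except with probability $d^{-C'}$. Here $C'$ can be made as large as needed by increasing $C$.

The derivative of $\bar\iota$ is negative and bounded away from zero on $[1,2]$. So this interval contains $N=\Omega(d/w)$ disjoint intervals $[t_j,t_j']$ with $d(\bar\iota(t_j)-\bar\iota(t_j'))\ge6w$.

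Choose $j$ uniformly. Let $p$ be the empirical law of $n=\lceil e^{d\bar\iota(t_j)-3w}\rceil$ independent uniform codewords. Let $G$ be the set of $y$ such that $\iota_{t_j}(x,y)\ge d\bar\iota(t_j)-w$ for some codeword $x$. By Markov's inequality and a union bound, any fixed $y$ lies in $G$ with probability at most $2e^{-2w}$.

The oracle returns the true score if $t\in[t_j,t_j']$, or if $t<t_j$ and $y\in G$. Otherwise it returns all ones.

**Legality for $t<t_j$.** The set $G$ is a union of Hamming balls of radius at least $cd$. Hence $p_t(G^c)\le d^{-C'}$, and also $p_t(G^c)\le2^d(qt)^{cd}$ when $qt\le1$. The loss at any point is at most $Cd\min(t,1)^{-2}$. The mean loss is therefore at most $d^{-2a}$.

**Legality for $t>t_j'$.** The mean loss equals $I(t)=-\frac d{dt}\mathrm{KL}(p_t\,\|\,\mathrm{Unif})$, which is nonincreasing. It is therefore at most $d\cdot\mathrm{KL}(p_{t''}\|\mathrm{Unif})$, where $t''=t_j'-1/d$. Apply Jensen's inequality to the codewords other than the one generating $y$. This gives

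$$\mathbb E\,\mathrm{KL}(p_{t''}\|\mathrm{Unif})\le\mathbb E\log(1+e^{\iota_{t''}}/n)\le e^{-w}+Cd^{1-C'} .$$

By Markov's inequality, the oracle is legal with probability at least $0.99$.

**Hardness.** Truncate a sampler after $N/100$ queries and compare it with its run on the all-ones oracle. The runs differ with probability at most $0.01+o(1)$. The all-ones run outputs a codeword with probability $o(1)$.

On a legal instance, however, a correct sampler outputs a codeword with probability at least $1/2$. If it used at most $N/10^4$ expected queries, truncation would lower this probability by at most $0.01$. This is a contradiction. ∎
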